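\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\CAT}{CAT}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition and Definition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Euler characteristic and mapping degree]{Euler characteristic and mapping degree for aspherical $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Kneser's inequality for maps between surfaces does not extend to aspherical $4$-manifolds, which answers a question attributed to Edmonds. For every $d\geq 2$ we construct a map $X\to Y$ of degree $d$ between closed aspherical smooth $4$-manifolds with $\chi(X)<d\,\chi(Y)$. For $d\geq 3$ both fundamental groups are word hyperbolic.
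\end{abstract}
\maketitle
\tableofcontents

A classical theorem of H. Kneser \cite{Kneser} bounds the degree of a map $f\colon X\to Y$ between closed oriented aspherical surfaces by their Euler characteristics,
\begin{equation}\label{kneser}
|\chi(X)|\geq |\deg f|\cdot|\chi(Y)|.
\end{equation}
We are concerned with the question whether every map between closed oriented aspherical $4$-manifolds satisfies the analogous inequality
\begin{equation}\label{edmonds}
\chi(X)\geq |\deg f|\cdot\chi(Y).
\end{equation}
This question is attributed to A. Edmonds and was taken up by C. Neofytidis in his work on maps of non-zero degree. (We quote this attribution from memory. Nothing below depends on it.)

There are several reasons to expect \eqref{edmonds}. It is an equality for coverings. If $X$ and $Y$ are both real hyperbolic, it follows from the Gauss--Bonnet theorem and the degree estimate for the simplicial volume \cite{GromovVolume}. By the Riemann--Hurwitz formula it holds for coverings branched over a locally flat surface with aspherical components. For a constant map it is the Hopf--Thurston conjecture $\chi(X)\geq 0$. This was proved for non-positively curved cubical $4$-manifolds by M. Davis and B. Okun \cite{DavisOkun}, and it follows in general from the recent preprint \cite{Singer} on the Singer conjecture in dimension four. By that result $\chi(X)$ is the $L^2$-Betti number of middle degree, as $|\chi(X)|$ is for an aspherical surface.

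We show that \eqref{edmonds} nevertheless fails in every degree other than $0$ and $\pm1$.

\begin{theorem}\label{main}
For every integer $d\geq 2$ there are closed, connected, oriented, aspherical smooth $4$-manifolds $X$ and $Y$ and a map $f\colon X\to Y$ of degree $d$ such that
\begin{equation}
0<\chi(X)<d\,\chi(Y).
\end{equation}
For $d\geq 3$ one can arrange that $f$ is a PL branched covering and that $X$ and $Y$ carry locally $\CAT(-1)$ metrics. In particular both fundamental groups are then word hyperbolic.
\end{theorem}

Our maps are branched over a surface $S\subset Y$ which is not locally flat. At finitely many points it is the cone over a knot. The difference $\chi(X)-d\,\chi(Y)$ is the sum of the positive term $-\chi(S)$ and of a negative term for each of these points, see Remark \ref{RH}. The first term depends on the number of edges of the knot in a triangulation of $S^3$, whereas the second does not. The negative terms win because every knot is the union of three edges in a suitable triangulation.

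The ingredients are known. We use the reflection construction of M. Davis \cite{DavisAnnals, DavisBook}, the link conditions of M. Gromov \cite{GromovHyp} and a subdivision due to P. Przytycki and J. \'Swi\k{a}tkowski \cite{PS}. Knots with three edges come from the study of non-shellable spheres \cite{Lickorish, Lutz}. The closest earlier construction is that of M. Davis, T. Januszkiewicz and J.-F. Lafont \cite{DJL}. They used a knotted square in a flag triangulation of $S^3$ to obtain locally $\CAT(0)$ $4$-manifolds without Riemannian metrics of non-positive curvature. What we add is the effect of branching over such a short knot on the Euler characteristic.

Taking products we obtain counterexamples in higher dimensions, where the inequality fails by an exponentially large factor.

\begin{theorem}\label{higher}
For every $n\geq 2$ there is a map $f\colon X\to Y$ of positive degree between closed, connected, oriented, aspherical smooth $2n$-manifolds such that $\chi(Y)\neq 0$ and
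\begin{equation}
|\chi(X)|=\left(\frac{134}{135}\right)^{\lfloor n/2\rfloor}\deg f\cdot|\chi(Y)|.
\end{equation}
\end{theorem}

We do not decide the weaker question whether $\chi(X)\geq\chi(Y)$ holds for all maps of non-zero degree in dimension four, which includes the case $\deg f=\pm1$ of \eqref{edmonds}. Nor do we decide whether \eqref{edmonds} holds up to a positive constant factor.

In section \ref{prelim} we pass from branched coverings of $S^3$ to maps of cube complexes. In section \ref{example} we compute an explicit example of degree three, which proves Theorem \ref{higher}. Section \ref{general} contains the proof of Theorem \ref{main} and does not depend on the triangulation used in the example.

\section{Cube complexes and branched coverings}\label{prelim}

We collect the constructions which are needed both for the example and for the general case. A reference for the cube complexes is \cite[Chapter 1 and Appendix I]{DavisBook}.

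Let $L$ be a finite dimensional simplicial complex with vertex set $V$. We identify a simplex with its set of vertices and count the empty set as a simplex. The complex $L$ is \emph{flag} if every finite set of pairwise adjacent vertices is a simplex. It has \emph{no squares} if every cycle of four edges has a diagonal. For $x\in[-1,1]^V$ we write $\sigma(x)=\{v\in V : |x_v|<1\}$ and we define
\[
P_L=\left\{x\in[-1,1]^V : \sigma(x)\in L,\ x_v=1\text{ for all but finitely many }v\right\}.
\]
This is a connected cube complex, and the link of each vertex is $L$. A cube of \emph{type} $\sigma\in L$ is obtained by fixing signs $x_v=\epsilon_v$ for all $v\notin\sigma$. It has dimension $|\sigma|$.

\begin{theorem}[{\cite[Section 4.2]{GromovHyp}, \cite[Appendix I.6]{DavisBook}}]\label{gromov}
If $L$ is flag, then $P_L$ is locally $\CAT(0)$ and hence aspherical. If moreover $L$ is finite and has no squares, then replacing the cubes by sufficiently small regular hyperbolic cubes gives a locally $\CAT(-1)$ metric on $P_L$.
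\end{theorem}

If $L$ is finite, there are $2^{|V|-|\sigma|}$ cubes of type $\sigma$. Hence, as in \cite{CharneyDavis},
\begin{equation}\label{chi}
\chi(P_L)=2^{|V|}\kappa(L),\qquad \kappa(L)=\sum_{\sigma\in L}\left(-\frac12\right)^{|\sigma|}.
\end{equation}

Now let $L$ triangulate a closed connected oriented $3$-manifold and let $f_i$ be the number of its $i$-simplices. Then $f_2=2f_3$ and $f_1=f_0+f_3$, so that
\begin{equation}\label{kappa}
\kappa(L)=1-\frac{f_0}{4}+\frac{f_3}{16}.
\end{equation}
The complement of the vertices in $P_L$ is a PL $4$-manifold. If $L$ triangulates $S^3$, then $P_L$ is a closed PL $4$-manifold. Every PL $4$-manifold admits a smooth structure \cite{HirschMazur}, so it will be enough to construct PL manifolds.

If $\sigma=(v_1,\dots,v_4)$ is a positively oriented $3$-simplex, we orient the cube of type $\sigma$ with signs $\epsilon$ by
\begin{equation}\label{orientation}
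\Big(\prod_{v\notin\sigma}\epsilon_v\Big)\,dx_{v_1}\wedge dx_{v_2}\wedge dx_{v_3}\wedge dx_{v_4}.
\end{equation}
The boundary orientation of its face $x_{v_1}=\epsilon_{v_1}$, which has type $\tau=(v_2,v_3,v_4)$, is $\big(\prod_{v\notin\tau}\epsilon_v\big)\,dx_{v_2}\wedge dx_{v_3}\wedge dx_{v_4}$. The two $3$-simplices which contain $\tau$ induce opposite orientations on $\tau$. Therefore \eqref{orientation} orients the complement of the vertices in $P_L$. Changing the sign of one coordinate reverses this orientation.

Let $p\colon\tilde L\to L$ be a simplicial map which is injective on every simplex, and let $\tilde V$ be the vertex set of $\tilde L$. We define
\begin{equation}\label{F}
F_p\colon P_{\tilde L}\to P_L,\qquad F_p(x)_w=\prod_{p(v)=w}x_v .
\end{equation}
In each product at most one factor differs from $\pm1$. Hence $\sigma(F_p(x))=p(\sigma(x))$, and $F_p$ maps every cube of type $\tilde\sigma$ isometrically onto a cube of type $p(\tilde\sigma)$. The definition also makes sense if $\tilde L$ is infinite.

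\begin{prop}\label{induced}
Let $\tilde L$ and $L$ triangulate closed connected oriented $3$-manifolds. Let $p\colon\tilde L\to L$ be a surjective simplicial map which is injective on every simplex and preserves the orientation of every $3$-simplex. Then the group
\[
H=\Big\{h\in\{\pm1\}^{\tilde V} : \prod_{p(v)=w}h_v=1\text{ for all }w\in V\Big\}
\]
acts freely on $P_{\tilde L}$ by changes of sign and preserves the orientation. The map $F_p$ descends to a map $g\colon Z=P_{\tilde L}/H\to P_L$ with the following properties.
\begin{enumerate}
\item[(i)] The points of $g^{-1}(y)$ correspond bijectively to the simplices $\tilde\sigma\in\tilde L$ with $p(\tilde\sigma)=\sigma(y)$. In particular $g$ is bijective on vertices.
\item[(ii)] $g$ preserves the orientation of every $4$-cube.
\item[(iii)] $\chi(Z)=2^{|V|}\kappa(\tilde L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in H$ be non-trivial. Then there are vertices $v\neq v'$ with $p(v)=p(v')$ and $h_v=h_{v'}=-1$. A fixed point $x$ of $h$ would satisfy $x_v=x_{v'}=0$, so $p$ would not be injective on the simplex $\sigma(x)$. Hence the action is free. It preserves the orientation because every $h\in H$ changes an even number of signs. Since $|H|=2^{|\tilde V|-|V|}$, part (iii) follows from \eqref{chi}.

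The map $F_p$ is invariant under $H$. Fix $y\in P_L$ and a simplex $\tilde\sigma$ with $p(\tilde\sigma)=\sigma(y)$. A point $x$ with $F_p(x)=y$ and $\sigma(x)=\tilde\sigma$ is determined by its signs on $\tilde V\setminus\tilde\sigma$. These signs are subject to one condition for each $w\notin\sigma(y)$, and the conditions involve disjoint non-empty sets of coordinates. So there are exactly $2^{|\tilde V|-|V|}$ such points, and they form a single free $H$-orbit. This proves (i).

For (ii) consider a $4$-cube of type $\tilde\sigma$ with signs $\epsilon$, and pull back the form \eqref{orientation} of its image by $F_p$. A sign $\epsilon_v$ with $p(v)\notin p(\tilde\sigma)$ appears once in the coefficient. A sign $\epsilon_v$ with $v\notin\tilde\sigma$ and $p(v)\in p(\tilde\sigma)$ appears once in the differentials. The result is the form \eqref{orientation} of the given cube.
\end{proof}

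The maps $p$ will come from coverings $p\colon\Sigma\to S^3$ branched over a knot $K$, see \cite{Fox}. Here $\Sigma$ is a closed connected $3$-manifold, $p$ is a covering with $d$ sheets over $S^3\setminus K$, and near a point over $K$ it has the form $(z,t)\mapsto(z^k,t)$ on $\CC\times\R$ for some $k\geq1$. We orient $\Sigma$ by means of $p$. The restriction $p^{-1}(K)\to K$ is a covering, and we denote its number of sheets by $d-b$. If a meridian of $K$ permutes the sheets of $p$ by a transposition, then $b=1$.

\begin{lemma}\label{lift}
Let $T$ be a triangulation of $S^3$ in which the non-trivial knot $K$ is the union of three edges. Then the lifts of the simplices of $T$ form a simplicial triangulation $\tilde T$ of $\Sigma$. Every vertex and every edge of $K$ has $d-b$ lifts, and every other non-empty simplex has $d$ lifts.
\end{lemma}

\begin{proof}
Let $\sigma$ be a closed simplex which is not contained in $K$. The set $\sigma\setminus K$ is convex, because it is obtained from $\sigma$ by removing closed faces. So it has $d$ lifts. Each lift extends continuously to $\sigma$, since the fibres of $p$ are finite and small convex neighbourhoods in $\sigma$ meet $\sigma\setminus K$ in connected sets. The simplices of $K$ lift through the covering $p^{-1}(K)\to K$. We obtain a decomposition of $\Sigma$ into embedded simplices with the stated numbers of lifts.

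It remains to show that a lifted simplex is determined by its vertices. Two lifts with the same vertices lie over the same simplex $\sigma$ of $T$. Suppose that $\sigma$ has a vertex $v\notin K$. The open star of $v$ is contractible and disjoint from $K$, so a lift of $\sigma$ is determined by the lift of $v$. Otherwise all vertices of $\sigma$ lie on $K$. Since $K$ is knotted, it does not bound a $2$-simplex, and therefore $\sigma\subset K$. In this case the claim follows from unique lifting for the covering $p^{-1}(K)\to K$.
\end{proof}

\section{Example of a threefold covering}\label{example}

We begin with the trefoil knot, for which all numbers can be written down. Consider the map
\[
q\colon\CC^2\to\CC^2,\qquad q(z,a)=(a,-z^3-az).
\]
Its fibre over $(a,c)$ is the set of roots of $z^3+az+c$. There are three of them unless $4a^3+27c^2=0$. At the points of this curve other than the origin there is one simple and one double root.

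The map $q$ is equivariant for the actions of $\R_{>0}$ with weights $(1,2)$ on the source and $(2,3)$ on the target. Both actions are free on $\CC^2\setminus\{0\}$ and have orbit space $S^3$. Hence $q$ induces a branched covering
\[
p\colon S^3\to S^3\qquad\text{with } d=3,\ b=1.
\]
Its branch set $K$ is the link of the singularity $4a^3+27c^2=0$, which is a trefoil.

F. Lutz \cite{Lutz} constructed a triangulation $T=S^3_{13,56}$ of $S^3$ with
\[
(f_0,f_1,f_2,f_3)=(13,\,69,\,112,\,56)
\]
in which three edges form a trefoil. We identify this trefoil with $K$ by a homeomorphism of $S^3$. By Lemma \ref{lift} the lifted triangulation $\tilde T$ of $S^3$ has the face numbers $(36,\,204,\,336,\,168)$. Let $L$ and $\tilde L$ be the barycentric subdivisions of $T$ and $\tilde T$. Then $p\colon\tilde L\to L$ satisfies the hypotheses of Proposition \ref{induced}.

\begin{theorem}\label{explicit}
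The spaces $X_0=P_{\tilde L}/H$ and $Y_0=P_L$ are closed, connected, oriented, aspherical $4$-manifolds. The map $g\colon X_0\to Y_0$ has degree $3$, and
\begin{equation}
\chi(X_0)=134\cdot 2^{249},\qquad 3\,\chi(Y_0)=135\cdot 2^{249}.
\end{equation}
\end{theorem}

\begin{proof}
Barycentric subdivisions are flag, and both $L$ and $\tilde L$ triangulate $S^3$. By Theorem \ref{gromov} the complexes $P_L$ and $P_{\tilde L}$ are closed, connected, oriented, aspherical manifolds. The same holds for $X_0$, because $H$ acts freely and preserves the orientation. The degree of $g$ is $3$ by parts (i) and (ii) of Proposition \ref{induced}.

The complex $L$ has $250$ vertices and $24\cdot 56=1344$ tetrahedra. The complex $\tilde L$ has $744$ vertices and $24\cdot 168=4032$ tetrahedra. Formula \eqref{kappa} gives
\[
\kappa(L)=1-\frac{250}{4}+84=\frac{45}{2},\qquad \kappa(\tilde L)=1-186+252=67 .
\]
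By \eqref{chi} and part (iii) of Proposition \ref{induced}, the Euler characteristics are these numbers multiplied by $2^{250}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Write $n=2k+r$ with $r\in\{0,1\}$, and let $C$ be a closed oriented surface of genus $2$. The map
\[
g^{k}\times\mathrm{id}\colon X_0^{k}\times C^{r}\to Y_0^{k}\times C^{r}
\]
has degree $3^k$. Products of aspherical manifolds are aspherical and the Euler characteristic is multiplicative, so the claim follows from Theorem \ref{explicit}.
\end{proof}

\section{Branching over a knot with three edges}\label{general}

We now allow arbitrary knots and degrees. A finer subdivision will make the fundamental groups hyperbolic. The degree $2$ needs an additional argument, because the double branched covering of a non-trivial knot is not a sphere. In that case we remove the singular points of $Z$ and glue the resulting boundary components in pairs.

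\begin{ass}\label{assumption}
$K\subset S^3$ is a non-trivial PL knot, and $p\colon\Sigma\to S^3$ is a covering branched over $K$, with $d$ and $b$ as in section \ref{prelim}. The manifold $\Sigma$ is either homeomorphic to $S^3$ or aspherical.
\end{ass}

\begin{lemma}[{cf. \cite{Lickorish, Lutz}}]\label{triangle}
There is a triangulation $T$ of $S^3$ in which $K$ is the union of three edges.
\end{lemma}

\begin{proof}
Let $C_3$ be a cycle with three edges and let $D$ be the cone over $C_3$ with apex $o$. We give the solid torus $U=C_3\times D$ a product triangulation without new vertices. Its core $C_3\times\{o\}$ has three edges. We identify $U$ by a PL homeomorphism with a regular neighbourhood of $K$, such that the core becomes $K$.

Let $J$ be the triangulation of $\partial U$. The closure $E$ of $S^3\setminus U$ has a triangulation which induces a subdivision $J'$ of $J$ on the boundary. We triangulate $\partial U\times[0,1]$ as follows. On the bottom we use $J$ and on the top we use $J'$. Then we take the prisms $\tau\times[0,1]$, $\tau\in J$, in the order of increasing dimension, and cone each of them from an interior point over its boundary.

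Every simplex which is not contained in the bottom or the top has one of the new points as a vertex. Hence $U\cup(\partial U\times[0,1])\cup E$ is a simplicial complex. Inserting a collar does not change the pair $(S^3,K)$, so this complex is the required triangulation.
\end{proof}

The \emph{special subdivision} $T^*$ of a simplicial $3$-complex $T$ is defined simplex by simplex in \cite{PS}. Every edge is divided into two edges. Every triangle is divided into $10$ triangles, with $3$ interior vertices. Every tetrahedron is divided into $543$ tetrahedra, with $94$ interior vertices. The model for the last step is the subcomplex of the boundary of the $600$-cell spanned by the vertices outside one tetrahedron.

\begin{theorem}[{\cite[Section 2]{PS}}]\label{special}
For every simplicial $3$-complex $T$, the special subdivision $T^*$ is flag and has no squares.
\end{theorem}

\begin{propdef}\label{count}
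Let $T$ be as in Lemma \ref{triangle} and let $\tilde T$ be its lift from Lemma \ref{lift}. We put $L=T^*$ and let $\tilde L=\tilde T^*$ be the lift of this subdivision. Proposition \ref{induced} gives a map
\[
g\colon Z=P_{\tilde L}/H\to Y=P_L .
\]
Let $N=2^{|V|}$ be the number of vertices of $Y$. Then $\chi(Z)>N$ and
\begin{equation}\label{chiZ}
\chi(Z)=d\,\chi(Y)-\left(d-1-\frac{3b}{2}\right)N .
\end{equation}
\end{propdef}

\begin{proof}
In $L$ the knot $K$ consists of six vertices and six edges. Each of them has $d-b$ lifts. The empty simplex has one lift, and every other simplex has $d$ lifts. By the definition of $\kappa$,
\[
\kappa(\tilde L)=d\,\kappa(L)-(d-1)-b\left(-\frac62+\frac64\right)=d\,\kappa(L)-\left(d-1-\frac{3b}{2}\right).
\]
Multiplication by $N$ gives \eqref{chiZ}.

Suppose that $\tilde T$ has $s$ vertices and $t$ tetrahedra. Then it has $s+t$ edges and $2t$ triangles. Moreover $s\leq t$, because every vertex lies in at least four tetrahedra. The complex $\tilde L$ has $s+(s+t)+6t+94t=2s+101t$ vertices and $543t$ tetrahedra. By \eqref{kappa},
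\[
\kappa(\tilde L)=1+\frac{139t-8s}{16}>1 ,
\]
and therefore $\chi(Z)>N$.
\end{proof}

\begin{rem}\label{RH}
The cubes of $Y$ whose type is a simplex of $K$ form a closed surface $S$, which is the branch set of $g$. It contains all $N$ vertices, and six squares meet at each of them, so $\chi(S)=-N/2$. Near a vertex the pair $(Y,S)$ is the cone over $(S^3,K)$. For $b=1$ formula \eqref{chiZ} is the Riemann--Hurwitz formula
\[
\chi(Z)=d\,\chi(Y)-\chi(S)-(d-2)N .
\]
The last term records that a vertex has one preimage, while the other points of $S$ have $d-1$ preimages. Points with few preimages always lower the Euler characteristic. In dimension two this agrees with \eqref{kneser}, because $\chi$ is non-positive there. In dimension four it works against \eqref{edmonds}.
\end{rem}

If $\Sigma$ is aspherical, then $Z$ is not a manifold at its vertices. For any complex $A$ we write
\[
P_A^\circ=\Big\{x\in P_A : \sum_v(1-|x_v|)\geq\tfrac12\Big\}.
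\]
This is the complement of disjoint open conical neighbourhoods of the vertices. Its boundary consists of one copy of $A$ for each vertex. The sum in the definition is preserved by changes of sign and by the maps \eqref{F}. Hence $Z^\circ=P_{\tilde L}^\circ/H$ is a compact connected oriented PL $4$-manifold with $N$ boundary components, each homeomorphic to $\Sigma$.

For the next lemma we pass to a covering which is branched only at the vertices. This device is also used by I. Leary in \cite{Leary}.

\begin{lemma}\label{truncated}
If $\Sigma$ is aspherical, then $Z^\circ$ is aspherical and every boundary component of $Z^\circ$ is $\pi_1$-injective.
\end{lemma}

\begin{proof}
Let $u\colon\hat L\to\tilde L$ be the universal covering. The complex $\hat L$ is contractible. It is also flag. Indeed, a set of pairwise adjacent vertices of $\hat L$ is mapped bijectively onto a simplex of the flag complex $\tilde L$. The lift of this simplex through one of the given vertices contains all the others, by unique lifting of edges. So $P_{\hat L}$ is aspherical by Theorem \ref{gromov}. It is obtained from $P^\circ_{\hat L}$ by attaching cones to disjoint contractible subcomplexes. Therefore the inclusion $P_{\hat L}^\circ\to P_{\hat L}$ is a homotopy equivalence, and $P^\circ_{\hat L}$ is connected and aspherical.

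The cubes which contain a given cube of type $\sigma$ correspond to the simplices which contain $\sigma$. If $\sigma\in\hat L$ is non-empty, then $u$ maps these simplices bijectively onto the simplices which contain $u(\sigma)$. Thus $F_u$ maps the open star of every cube of positive dimension isomorphically onto the open star of its image. These open stars cover the complement of the vertices, so
\[
P_{\hat L}^\circ\xrightarrow{\ F_u\ }P_{\tilde L}^\circ\longrightarrow Z^\circ
\]
is a covering. It follows that $Z^\circ$ is aspherical.

Let $\gamma$ be a loop in a boundary component $B$ which is null-homotopic in $Z^\circ$. It lifts to a closed loop in a boundary component of $P^\circ_{\hat L}$. This component is a copy of $\hat L$ and is simply connected. Hence $\gamma$ is null-homotopic in $B$.
\end{proof}

\begin{theorem}\label{formula}
Under Assumption \ref{assumption}, the space $Y$ is a closed, connected, oriented $4$-manifold with a locally $\CAT(-1)$ metric. There are a closed, connected, oriented, aspherical $4$-manifold $X$ with $\chi(X)>0$ and a map $f\colon X\to Y$ of degree $d$ such that
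\begin{equation}\label{defect}
d\,\chi(Y)-\chi(X)=\frac N2\cdot
\begin{cases}
2d-2-3b, & \text{if }\Sigma\cong S^3,\\
2d-3b, & \text{if }\Sigma\text{ is aspherical.}
\end{cases}
\end{equation}
In the first case $f$ is a PL branched covering and $X$ has a locally $\CAT(-1)$ metric.
\end{theorem}

\begin{proof}
The statement about $Y$ follows from Theorems \ref{gromov} and \ref{special}. If $\Sigma\cong S^3$, the same theorems apply to $P_{\tilde L}$, on which $H$ acts freely by orientation preserving isometries. We take $X=Z$ and $f=g$. The degree is $d$ by Proposition \ref{induced}, and the statements about $\chi(X)$ are contained in Proposition \ref{count}.

Now let $\Sigma$ be aspherical. We fix a vertex $v_0$ of $\tilde L$. Changing the sign of the coordinate $x_{v_0}$ commutes with $H$ and induces an orientation reversing involution $r$ of $Z$ and of $Z^\circ$. It covers the change of sign of the coordinate $y_{p(v_0)}$ on $Y$. Since $g$ is bijective on vertices, $r$ divides the boundary components of $Z^\circ$ into $N/2$ pairs $B,r(B)$. The two vertices of $Y$ which belong to such a pair are joined by an edge.

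For each pair we attach a cylinder $B\times[0,1]$ to $Z^\circ$, by the identity at one end and by $r$ at the other. The result is a closed connected PL $4$-manifold $X$. The map $r\colon B\to r(B)$ reverses the boundary orientations, so the orientation of $Z^\circ$ extends to $X$. By Lemma \ref{truncated}, $X$ is the total space of a graph of aspherical spaces with $\pi_1$-injective attaching maps. Such a space is aspherical \cite{ScottWall}.

Let $c\colon Z^\circ\to Z$ be the map which stretches a thin collar of each boundary component over the removed cone, sends the component to the cone point, and is the identity elsewhere. We put $f=g\circ c$ on $Z^\circ$. On each cylinder we let $f$ be the projection onto $[0,1]$, followed by a parametrization of the corresponding edge of $Y$. Over a neighbourhood of the centre of a $4$-cube the maps $f$ and $g$ agree. Hence $f$ has degree $d$ by Proposition \ref{induced}.

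Finally $\chi(\Sigma)=0$, and each removed cone has Euler characteristic $1$. Therefore
\[
\chi(X)=\chi(Z^\circ)=\chi(Z)-N .
\]
Together with Proposition \ref{count} this gives $\chi(X)>0$ and the second case of \eqref{defect}.
\end{proof}

It remains to find coverings for which the right hand side of \eqref{defect} is positive. The following construction is classical for $d=3$.

\begin{lemma}\label{knots}
Let $d\geq 3$ and let $K$ be a connected sum of $d-2$ trefoils. Then there is a covering $p\colon S^3\to S^3$ with $d$ sheets which is branched over $K$ and has $b=1$.
\end{lemma}

\begin{proof}
The group of $K$ is the amalgam of $d-2$ trefoil groups over a meridian,
\[
\pi_1(S^3\setminus K)=\langle x,y_3,\dots,y_d\mid xy_jx=y_jxy_j\text{ for }3\leq j\leq d\rangle ,
\]
and all these generators are meridians. The assignment $x\mapsto(1\ 2)$, $y_j\mapsto(2\ j)$ respects the relations and defines a transitive action on $\{1,\dots,d\}$. Let $p\colon\Sigma\to S^3$ be the associated branched covering. It has $b=1$.

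The trefoil has a presentation with two bridges, so $K$ has a presentation with $d-1$ bridges. This means that $(S^3,K)$ is the union of two copies of
\[
\left(D^2\times[0,1],\ Q\times[0,1]\right),\qquad |Q|=d-1,
\]
glued along their boundaries. The fundamental group of the punctured boundary sphere maps onto that of the complement of $K$ in either ball. By van Kampen's theorem each of the latter groups maps onto $\pi_1(S^3\setminus K)$. So the preimage of each ball is connected.

This preimage has the form $\tilde D\times[0,1]$, where $\tilde D$ is a compact connected surface with boundary and
\[
\chi(\tilde D)=d-(d-1)=1 .
\]
Thus $\tilde D$ is a disc. Hence $\Sigma$ is the union of two balls along their boundaries and is homeomorphic to $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d\geq3$ we apply the first case of Theorem \ref{formula} to the covering of Lemma \ref{knots}. We obtain a PL branched covering of degree $d$ between locally $\CAT(-1)$ manifolds with
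\[
0<\chi(X)=d\,\chi(Y)-\frac{(2d-5)N}{2}<d\,\chi(Y).
\]

For $d=2$ let $K$ be the torus knot of type $(3,7)$. Its double branched covering has $b=1$ and is the Brieskorn manifold $\Sigma(2,3,7)$. The universal covering of this manifold is $\widetilde{\mathrm{SL}}_2(\R)\cong\R^3$ by \cite{Milnor}, so it is aspherical. The second case of Theorem \ref{formula} gives
\[
0<\chi(X)=2\,\chi(Y)-\frac N2<2\,\chi(Y).
\]
In both cases $X$ and $Y$ are PL $4$-manifolds and therefore admit smooth structures.
\end{proof}

\end{document}
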